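\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]

\numberwithin{equation}{section}

\newcommand{\QQ}{{\bf Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\lm}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Flexipaths of Arbitrary Order in Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05B35}
\keywords{flexipath, clonal core, polymatroid, local connectivity}

\begin{abstract}
A $k$-flexipath in a matroid is a partition $(L,Q_1,\dots,Q_n,R)$ of the ground set such that the union of $L$ with any collection of the steps $Q_i$ has connectivity $k-1$, and no set separating $L$ from $R$ has smaller connectivity. Brettell, Oxley, Semple, and Whittle described these structures for $k=4$, after normalizing so that each step has connectivity $c$ and each union of two steps has larger connectivity. We classify $k$-flexipaths for all $k$ and $n$, with no condition on the steps. Their clonal cores correspond bijectively to the pairs $(f,g)$ of polymatroids on $[n]$ such that $f(I)+g([n]-I)\le k-1$ for all $I$. Absorbing at most $\lfloor k/2\rfloor$ steps into $R$ always leaves the clonal core of a direct sum of two basic flexipaths. For normalized flexipaths, we find the exact number of steps that may need to be absorbed, as a function of $k$, $c$, and $n$. When $c=k-2$, we list all flexipaths with $n\ge 4$. This extends the known result for $k=4$ and lowers its threshold from five steps to four, which is best possible. Finally, for each field, we characterize the pairs $(f,g)$ that arise from matroids representable over that field.
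\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The unavoidable minors of large $3$-connected matroids were found by Ding, Oporowski, Oxley, and Vertigan~\cite{doov}. While working towards an analogue for $4$-connected matroids, Brettell, Oxley, Semple, and Whittle~\cite{bosw} met sequences of nested $4$-separations whose steps can be reordered at will. They called these flexipaths and described their connectivity structure by a case analysis. Their tool was the {\em clonal core} of a partitioned matroid, which replaces each part by a set of clones and retains the connectivities and local connectivities of unions of parts.

This paper solves the same problem for separations of every order. A comparable step was taken for flowers, which were introduced for $3$-separations in \cite{osw} and classified for $k$-separations by Aikin and Oxley~\cite{ao}. Flowers are classified by the local connectivities between pairs of petals. For flexipaths, the appropriate invariant turns out to be a pair of polymatroids. As far as we know, only the case $k=4$ has been treated before.

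We use the terminology of \cite{oxbook} and write $[n]=\{1,2,\dots,n\}$. For disjoint sets $X$ and $Y$ in a matroid $M$ on $E$, let $\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$, and let $\sqcap^*(X,Y)$ be the same quantity in $M^*$. Let $\lm(X)=\sqcap(X,E-X)$, and let $\kappa(X,Y)$ be the least value of $\lm(Z)$ with $X\subseteq Z\subseteq E-Y$. A {\em polymatroid} is an integer-valued, increasing, submodular function on the subsets of a finite set that is zero on the empty set.

Let $\QQ=(L,Q_1,\dots,Q_n,R)$ be an ordered partition of $E$. We allow empty parts; they can always be avoided by adding loops. For $I\subseteq[n]$, write $Q_I=\bigcup_{i\in I}Q_i$ and $\ol I=[n]-I$. For a positive integer $k$, we call $\QQ$ a {\em $k$-flexipath} if
\begin{itemize}
\item[(F1)] $\lm(L\cup Q_I)=k-1$ for all $I\subseteq[n]$; and
\item[(F2)] $\kappa(L,R)=k-1$.
\end{itemize}
The sets $Q_i$ are its {\em internal steps}. It is a {\em $(k,c)$-flexipath} if, in addition, $\lm(Q_i)=c$ and $\lm(Q_i\cup Q_j)>c$ for all distinct $i$ and $j$. To {\em absorb} an internal step is to merge it with $R$; the result is again a $k$-flexipath. For $k=4$, these are the definitions of \cite{bosw}.

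The main theorem of \cite{bosw} lists the $(4,2)$-flexipaths. It implies \cite[Theorem~1.1]{bosw} that, when $n\ge5$, absorbing at most one ``specially placed'' step leaves a flexipath of one of four types: squashed, stretched, spike-reminiscent, or paddle-reminiscent. Several further types occur when $n=3$.

We define the {\em profile} of a flexipath $\QQ$ to be the pair $(f,g)$ given by
$$f(I)=\sqcap(L,Q_I)\quad\text{and}\quad g(I)=\sqcap^*(L,Q_I)\qquad(I\subseteq[n]).$$
Our first theorem classifies all flexipaths up to their clonal cores.

\begin{theorem}
\label{classify}
A pair $(f,g)$ of functions on the subsets of $[n]$ is the profile of a $k$-flexipath if and only if $f$ and $g$ are polymatroids and
\begin{equation}
\label{adm}
f(I)+g(\ol I)\le k-1\quad\text{for all $I\subseteq[n]$.}
\end{equation}
Two $k$-flexipaths have the same profile if and only if they have isomorphic clonal cores.
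\end{theorem}

The simplest way for (\ref{adm}) to hold is that $f([n])+g([n])\le k-1$. In this case, we call $\QQ$ {\em tame}. We shall see that this is equivalent to $\sqcap(L,R)+\sqcap^*(L,R)\ge k-1$, so the four types above are tame. A tame flexipath has the clonal core of a direct sum of two flexipaths, one generalizing the squashed type and the other the stretched type.

Every $k$-flexipath can be made tame by absorbing at most $\lfloor k/2\rfloor$ steps (Theorem~\ref{exceptional}). Let $\tau(k,c,n)$ be the least integer such that every $(k,c)$-flexipath with $n$ internal steps can be made tame by absorbing at most that many steps. The next theorem determines this number. The values of $c$ that it omits are degenerate and are covered by Corollary~\ref{degenerate}.

\begin{theorem}
\label{exact}
Suppose that $2\le c\le k-2$ and $n\ge2$. Then
$$
\tau(k,c,n)=
\begin{cases}
\left\lfloor\frac{k-c-1}{2}\right\rfloor & \text{if $n\ge k-c+2$;}\\[4pt]
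\max\left\{0,\ \min\left\{\left\lceil\frac n2\right\rceil,\ n-\left\lfloor\frac{k-1}{c}\right\rfloor\right\}\right\} & \text{if $n\le k-c+1$.}
\end{cases}
$$
\end{theorem}

At $n=k-c+1$, the value is $\lceil(k-c+1)/2\rceil$, so the threshold $k-c+2$ cannot be lowered. Taking $c=2$ and $n=k-1$ shows that the bound $\lfloor k/2\rfloor$ is attained for every $k\ge4$. When $c=k-2$, the threshold is four, whatever the value of $k$, and we get an explicit list.

\begin{theorem}
\label{list}
Let $\QQ$ be a $(k,k-2)$-flexipath with profile $(f,g)$, where $k\ge4$ and $n\ge4$. Let $p=\sqcap(L,R)$ and $q=\sqcap^*(L,R)$. Then $p+q=k-1$, and there is a partition $(A,B)$ of $[n]$, with $p\ge\min\{|A|,2\}$ and $q\ge\min\{|B|,2\}$, such that
$$
(f(I),g(I))=
\begin{cases}
(p-1,q) & \text{if $I=\{i\}$ and $i\in A$;}\\
(p,q-1) & \text{if $I=\{i\}$ and $i\in B$;}\\
(p,q) & \text{if $|I|\ge2$.}
\end{cases}
$$
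Conversely, all such choices of $p$, $q$, $A$, and $B$ occur.
\end{theorem}

For $k=4$, this gives \cite[Theorem~1.1]{bosw} with four steps in place of five. A new feature appears when $k\ge5$, as then $A$ and $B$ can both be large.

Our last theorem concerns representability. A polymatroid $f$ on $[n]$ is {\em $\FF$-representable} if there are subspaces $U_1,\dots,U_n$ of a vector space over the field $\FF$ with $f(I)=\dim\sum_{i\in I}U_i$ for all $I$.

\begin{theorem}
\label{rep}
Let $\FF$ be a field and $(f,g)$ be the profile of a $k$-flexipath. For $i$ in $[n]$, let
$$e_i=\min\{f([n])-f([n]-\{i\}),\ g([n])-g([n]-\{i\})\}.$$
Some $\FF$-representable matroid has a $k$-flexipath with profile $(f,g)$ if and only if $f$ and $g$ are $\FF$-representable and
\begin{equation}
\label{repineq}
f([n])+g([n])-\sum_{i=1}^n e_i\le k-1.
\end{equation}
\end{theorem}

It follows that only one of the further three-step types in \cite{bosw}, the prism-like type, occurs in a representable matroid.

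Theorem~\ref{classify} is proved in Section~\ref{profile}. Section~\ref{pairs} contains an inequality for pairs of polymatroids, Lemma~\ref{key}, that supplies the sharp threshold. The other three theorems are proved in Sections~\ref{beh}, \ref{types}, and \ref{repsec}.

\section{Preliminaries}
\label{prelims}

The functions $\sqcap$ and $\sqcap^*$ are increasing in each argument, and $\lm$ is submodular and invariant under duality. The following standard identities are checked by substituting $r^*(X)=|X|+r(E-X)-r(M)$.

\begin{lemma}
\label{ident}
If $X$ and $Y$ are disjoint sets in a matroid on $E$, then
\begin{itemize}
\item[(i)] $\lm(X\cup Y)=\lm(X)+\lm(Y)-\sqcap(X,Y)-\sqcap^*(X,Y)$; and
\item[(ii)] $\sqcap^*(X,Y)=\lm(X)-\sqcap(X,E-(X\cup Y))$.
\end{itemize}
\end{lemma}

A set is a {\em set of clones} if each of its permutations, extended by the identity, is an automorphism of the matroid. Isomorphisms of partitioned matroids are required to map each part to the part with the same label. All that we need about clonal cores is the following \cite[Theorem~3.18]{bosw}.

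\begin{theorem}
\label{core}
In the clonal core of a partitioned matroid $(M,\{X_1,\dots,X_m\})$, the part corresponding to $X_i$ is an independent set of $\lm_M(X_i)$ clones. The values of $\lm$ on unions of parts, and of $\sqcap$ and $\sqcap^*$ on disjoint pairs of such unions, are the same in the clonal core as in $M$.
\end{theorem}

The matroid in the next theorem is Helgason's {\em natural matroid} \cite{helg}. Both existence and uniqueness are proved in \cite[Section~2]{bcf}. For a set function $\rho$, we abbreviate $\rho(\{x\})$ to $\rho(x)$.

\begin{theorem}
\label{natural}
Let $\rho$ be a polymatroid on $N$, and let $(E_x:x\in N)$ be disjoint sets with $|E_x|=\rho(x)$. There is exactly one matroid on $\bigcup_{x\in N}E_x$ in which each $E_x$ is a set of clones and $r(\bigcup_{x\in X}E_x)=\rho(X)$ for all $X\subseteq N$.
\end{theorem}

Let $f$ be a polymatroid on $N$, and let $Z\subseteq N$. We write $f|Z$ for the restriction of $f$ to $Z$, and $f/Z$ for the polymatroid $X\mapsto f(Z\cup X)-f(Z)$ on $N-Z$. By submodularity,
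\begin{equation}
\label{span}
\text{if $I\subseteq Z$ and $f(I)=f(Z)$, then $f(I\cup X)=f(Z\cup X)$ for all $X\subseteq N$.}
\end{equation}
Whenever $f$ and $g$ are polymatroids on the same set $N$, we write
$$h=f+g\quad\text{and}\quad\mu(f,g)=\max\{f(I)+g(N-I):I\subseteq N\}.$$
The next lemma is a known form of the matroid union theorem; see Pym and Perfect~\cite{pp}. We include its derivation.

\begin{lemma}
\label{union}
If $f$ and $g$ are polymatroids on $N$, then
$$\mu(f,g)\ge\min\{h(Y)+|N-Y|:Y\subseteq N\}.$$
\end{lemma}

\begin{proof}
The function $r_f(X)=\min\{f(Y)+|X-Y|:Y\subseteq X\}$ is the rank function of a matroid on $N$ (see \cite[Section~11.1]{oxbook}), and $r_f\le f$. Define $r_g$ similarly. By the matroid union theorem, there are disjoint sets $I$ and $J$, independent in the respective matroids, and a set $X$ such that $|I|+|J|=r_f(X)+r_g(X)+|N-X|$. Let the subsets $Y_1$ and $Y_2$ of $X$ attain the minima defining $r_f(X)$ and $r_g(X)$, and let $Y=Y_1\cap Y_2$. Then
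\begin{align*}
\mu(f,g)\ge|I|+|J|&=f(Y_1)+g(Y_2)+|X-Y_1|+|X-Y_2|+|N-X|\\
&\ge h(Y)+|N-Y|.\qedhere
\end{align*}
\end{proof}

\section{The Profile of a Flexipath}
\label{profile}

In this section, we prove Theorem~\ref{classify}. From now on, $t$ denotes $k-1$. For integers $d_1,\dots,d_n$, we write $d(I)=\sum_{i\in I}d_i$, and similarly for other letters.

In the first two lemmas, $(L,Q_1,\dots,Q_n,R)$ is a partition of $E(M)$ satisfying (F1), and $f$ and $g$ are defined as in the introduction. Condition (F2) is not needed. Note that passing to $M^*$ preserves (F1) and (F2) and interchanges $f$ and $g$.

\begin{lemma}
\label{modular}
There are integers $d_1,\dots,d_n$ such that, for all $I\subseteq[n]$,
$$r(L\cup Q_I)=r(L)+d(I)\quad\text{and}\quad r(R\cup Q_I)=r(R)+d(I).$$
\end{lemma}

\begin{proof}
The functions $u(I)=r(L\cup Q_I)$ and $v(I)=r(R\cup Q_{\ol I})$ are submodular, and their sum is the constant $r(M)+t$. Hence $u$ is modular, which gives the first equation. For the second,
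\[r(R\cup Q_I)-r(R)=v(\ol I)-v([n])=u([n])-u(\ol I)=d(I).\qedhere\]
\end{proof}

For $k=4$ and $|I|=1$, parts (i) and (iii) of the next lemma are essentially Lemmas~4.3 and 4.1 of \cite{bosw}.

\begin{lemma}
\label{dictionary}
The functions $f$ and $g$ are polymatroids satisfying {\rm(\ref{adm})}. Moreover, for all disjoint subsets $I$ and $J$ of $[n]$,
\begin{itemize}
\item[(i)] $\sqcap(R,Q_I)=f(I)$ and $\sqcap^*(R,Q_I)=g(I)$;
\item[(ii)] $\sqcap(Q_I,Q_J)=f(I)+f(J)-f(I\cup J)$ and\\ $\sqcap^*(Q_I,Q_J)=g(I)+g(J)-g(I\cup J)$;
\item[(iii)] $\lm(Q_I)=h(I)$; and
\item[(iv)] $\sqcap(L,R\cup Q_I)=t-g(\ol I)$ and $\sqcap^*(L,R\cup Q_I)=t-f(\ol I)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{modular}, $f(I)=r(Q_I)-d(I)=\sqcap(R,Q_I)$. Thus $f$ is submodular. It is increasing because $\sqcap$ is, so it is a polymatroid. The same equation gives the first halves of (i) and (ii). Duality gives the corresponding statements for $g$.

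Part (iii) is Lemma~\ref{ident}(i) applied to $L$ and $Q_I$. Part (iv) is Lemma~\ref{ident}(ii) applied to $L$ and $Q_{\ol I}$, in $M$ and in $M^*$. Finally,
\[f(I)=\sqcap(L,Q_I)\le\sqcap(L,R\cup Q_I)=t-g(\ol I).\qedhere\]
\end{proof}

To realize a given profile, we first build a polymatroid on the set of parts and then take its natural matroid. This method is used for two examples in \cite{bosw}. Let $f$ and $g$ be polymatroids on $[n]$ satisfying (\ref{adm}), and let $b_i=g(i)$. Define $\rho$ on the subsets of $N=[n]\cup\{\alpha,\beta\}$ by setting, for $I\subseteq[n]$,
\begin{equation}
\label{rho}
\begin{aligned}
\rho(I)&=b(I)+f(I),\\
\rho(I\cup\{\alpha\})=\rho(I\cup\{\beta\})&=b(I)+t,\\
\rho(I\cup\{\alpha,\beta\})&=b(I)+t+g(\ol I).
\end{aligned}
\end{equation}

\begin{lemma}
\label{rhopoly}
The function $\rho$ is a polymatroid.
\end{lemma}

\begin{proof}
Let $\psi(X)=\rho(X)-b(X\cap[n])$. To show that $\rho$ is submodular, it suffices to check that
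$$\psi(X\cup\{x\})-\psi(X)\ge\psi(X\cup\{x,y\})-\psi(X\cup\{y\})$$
for all $X\subseteq N$ and all distinct $x$ and $y$ in $N-X$. This condition is symmetric in $x$ and $y$. If $x,y\in[n]$, it holds because $f(I)$ and $g(\ol I)$ are submodular functions of $I$. Suppose that $x\in[n]$ and $y\in\{\alpha,\beta\}$. Adding $x$ to a set changes $\psi$ by an amount that is non-negative, zero, or non-positive according as the set contains none, one, or both of $\alpha$ and $\beta$. So the condition holds here too. If $\{x,y\}=\{\alpha,\beta\}$, then the condition reads $t-f(X)\ge g(\ol X)$, which is (\ref{adm}).

Now $\rho(\emptyset)=0$, and $\rho(N-\{x\})=b([n])+t=\rho(N)$ for all $x$ in $N$. The latter and submodularity imply that $\rho$ is increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classify}]
The conditions on $(f,g)$ are necessary by Lemma~\ref{dictionary}. Suppose that they hold. Let $M$ be the natural matroid of $\rho$, and let $L=E_\alpha$, $R=E_\beta$, and $Q_i=E_i$. By (\ref{rho}),
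$$\lm(L\cup Q_I)=t,\qquad\sqcap(L,Q_I)=f(I),\qquad\sqcap(L,R\cup Q_{\ol I})=t-g(I).$$
Thus (F1) holds and, by Lemma~\ref{ident}(ii), $\sqcap^*(L,Q_I)=g(I)$.

For (F2), consider the sets $X$ that minimize $\lm(X)$ subject to $L\subseteq X\subseteq E(M)-R$. By submodularity, they are closed under intersection, so there is a unique smallest one. It is fixed by every automorphism that fixes $L$ and $R$. As each $Q_i$ is a set of clones, this smallest set is $L\cup Q_I$ for some $I$. Hence $\kappa(L,R)=t$.

Now take any $k$-flexipath with profile $(f,g)$, and denote the parts of its clonal core again by $L,Q_1,\dots,Q_n,R$. By Theorem~\ref{core}, the core satisfies (F1) with the same $f$ and $g$. Its parts are independent sets of clones with $|L|=|R|=t$ and $|Q_i|=f(i)+g(i)$. Applying Lemma~\ref{modular} to the core, we get $d_i=r(Q_i)-f(i)=b_i$. By that lemma and Lemma~\ref{dictionary}(iv), the ranks of unions of parts are given by (\ref{rho}). By Theorem~\ref{natural}, the core is the natural matroid of $\rho$, so it is determined by $k$ and $(f,g)$. Conversely, the core determines the profile by Theorem~\ref{core}.
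\end{proof}

We end the section by describing the tame flexipaths. By Lemma~\ref{dictionary}(iv),
\begin{equation}
\label{LR}
\sqcap(L,R)=t-g([n])\quad\text{and}\quad\sqcap^*(L,R)=t-f([n]).
\end{equation}
So the two definitions of tameness in the introduction agree.

We call $\QQ$ a {\em guts flexipath} if $g=0$. By (\ref{rho}), the clonal core is then a rank-$t$ matroid having $L$ and $R$ as bases. Dually, $\QQ$ is a {\em coguts flexipath} if $f=0$. Given a $(t_1+1)$-flexipath in $M_1$ and a $(t_2+1)$-flexipath in $M_2$, each with $n$ internal steps, their {\em direct sum} is the partition of $E(M_1\oplus M_2)$ formed by taking unions of corresponding parts. As $\lm$, $\kappa$, $\sqcap$, and $\sqcap^*$ are additive over direct sums, this is a $(t_1+t_2+1)$-flexipath whose profile is the sum of the two profiles.

\begin{corollary}
\label{tame}
A flexipath is tame if and only if it has the same clonal core as the direct sum of a guts flexipath and a coguts flexipath.
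\end{corollary}

\begin{proof}
If $f([n])+g([n])\le t$, write $t=t_1+t_2$ with $f([n])\le t_1$ and $g([n])\le t_2$. By Theorem~\ref{classify}, $(f,0)$ is the profile of a $(t_1+1)$-flexipath, $(0,g)$ is the profile of a $(t_2+1)$-flexipath, and their direct sum has the required core. Conversely, in any such direct sum, (\ref{adm}) gives $f([n])\le t_1$ and $g([n])\le t_2$.
\end{proof}

\section{Pairs of Polymatroids}
\label{pairs}

Throughout this section, $f$ and $g$ are polymatroids on a set $N$. We call a subset $Z$ of $N$ {\em split} if it has a partition $(I,J)$ with $f(I)=f(Z)$ and $g(J)=g(Z)$. Equivalently, $\mu(f|Z,g|Z)\ge h(Z)$. The empty set is split.

This notion is borrowed from the theory of satisfiability. Consider a formula in which every clause is entirely positive or entirely negative, and let $f(I)$ and $g(I)$ count the positive and the negative clauses that involve a variable in $I$. The split sets are then the domains of the autarkies. From this viewpoint, Theorem~\ref{largest}(i) below is a version of Tarsi's Lemma~\cite{al}. Lemma~\ref{key} is modelled on a theorem of Kullmann and Zhao~\cite{kz}, which says that a formula of surplus $\sigma$ with no non-trivial autarky has a variable of degree at most $\sigma+1+\log_2\sigma$. Like their proof, ours uses an induction in which one variable is assigned a value. Their bound needs a logarithmic term for general formulas. In our setting, the last step of the proof of Lemma~\ref{key} avoids it.

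\begin{lemma}
\label{split}
Let $Z$ be a split set.
\begin{itemize}
\item[(i)] $\mu(f,g)=h(Z)+\mu(f/Z,g/Z)$.
\item[(ii)] If $Y\subseteq N-Z$ and $Y$ is split for $(f/Z,g/Z)$, then $Z\cup Y$ is split.
\item[(iii)] If $Y$ is split, then so is $Z\cup Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(I,J)$ be a partition of $Z$ with $f(I)=f(Z)$ and $g(J)=g(Z)$. For every partition $(X,X')$ of $N-Z$, it follows from (\ref{span}) that
$$f(I\cup X)+g(J\cup X')=h(Z)+(f/Z)(X)+(g/Z)(X').$$
By monotonicity, no other way of dividing $Z$ between the two sides does better. This proves (i). Applying (i) to the restrictions of $f$ and $g$ to $Z\cup Y$ gives (ii). If $Y$ is split, then, by (\ref{span}), $Y-Z$ is split for $(f/Z,g/Z)$. So (iii) follows from (ii).
\end{proof}

When $m\le0$, the conclusion of the next lemma follows from Lemma~\ref{union}. The point is that $m$ may be positive.

\begin{lemma}
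\label{key}
Suppose that $|N|\ge2$ and that $m$ is an integer such that
\begin{itemize}
\item[(a)] $h(Y)\ge|Y|+m$ for every non-empty subset $Y$ of $N$; and
\item[(b)] $h(x)\ge m+2$ for every $x$ in $N$.
\end{itemize}
Then $\mu(f,g)\ge|N|+m$.
\end{lemma}

\begin{proof}
We use induction on $|N|$, for all $m$ simultaneously. If $N=\{x,y\}$, then
$$2\mu(f,g)\ge(f(x)+g(y))+(f(y)+g(x))\ge2(m+2).$$
So let $|N|\ge3$, and assume that $\mu(f,g)<|N|+m$.

\begin{sublemma}
\label{strict}
$h(Y)\ge|Y|+m+1$ for every non-empty proper subset $Y$ of $N$.
\end{sublemma}

Suppose that $h(Y)=|Y|+m$. Then $|Y|\ge2$ by (b). By induction, $\mu(f|Y,g|Y)\ge h(Y)$, so $Y$ is split. By (a), $(h/Y)(X)\ge|X|$ for all $X\subseteq N-Y$. Hence, by Lemma~\ref{union}, $\mu(f/Y,g/Y)\ge|N-Y|$. Lemma~\ref{split}(i) now gives $\mu(f,g)\ge|N|+m$, a contradiction. Thus \ref{strict} holds.

\begin{sublemma}
\label{dominated}
For each $x$ in $N$, there is some $y$ in $N-\{x\}$ with $f(\{x,y\})=f(y)$. The same holds for $g$.
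\end{sublemma}

Suppose that $f(\{x,y\})\ge f(y)+1$ for all $y$ in $N-\{x\}$. Let $f'=f/\{x\}$ and $g'=g|(N-\{x\})$, and let $h'=f'+g'$ and $m'=m+1-f(x)$. By \ref{strict}, every non-empty subset $Y$ of $N-\{x\}$ satisfies
$$h'(Y)\ge h(Y)-f(x)\ge|Y|+m'.$$
By (b), every $y$ in $N-\{x\}$ satisfies
$$h'(y)\ge h(y)+1-f(x)\ge m'+2.$$
So, by induction, $\mu(f',g')\ge|N|-1+m'$. Adding $x$ to the first set of an optimal partition for $(f',g')$, we get
$$\mu(f,g)\ge f(x)+\mu(f',g')\ge|N|+m,$$
a contradiction. By the symmetry between $f$ and $g$, we deduce that \ref{dominated} holds.

Write $x\preceq y$ if $f(\{x,y\})=f(y)$. This relation is reflexive and, by (\ref{span}), transitive. Call the maximal equivalence classes of this preorder the {\em $f$-classes}, and define the {\em $g$-classes} likewise. By (\ref{span}), a set $I$ that meets every $f$-class has $f(I)=f(N)$, and similarly for $g$.

List all the $f$-classes followed by all the $g$-classes. By \ref{dominated}, each set in the list has at least two elements. Each element of $N$ is in at most two sets in the list. Thus any $j$ sets in the list together contain at least $j$ elements, and Hall's Theorem gives a system of distinct representatives. Let $I$ consist of the representatives of the $f$-classes. Then $I$ meets every $f$-class and $N-I$ meets every $g$-class. Therefore $\mu(f,g)\ge h(N)\ge|N|+m$. This contradiction completes the proof.
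\end{proof}

By Lemma~\ref{split}(iii), there is a split set that contains all the others.

\begin{theorem}
\label{largest}
Let $Z$ be the largest split set.
\begin{itemize}
\item[(i)] $\mu(f,g)\ge h(Z)+|N-Z|$.
\item[(ii)] Let $c$ be an integer with $h(x)\ge c$ for all $x$ in $N$. If $|N|\ge2$ and $\mu(f,g)\le|N|+c-3$, then $|Z|\ge2$.
\end{itemize}
\end{theorem}

\begin{proof}
For (i), choose a subset $Y$ of $N-Z$ that minimizes $(h/Z)(Y)-|Y|$. Applying Lemma~\ref{union} to the restrictions of $f/Z$ and $g/Z$ to $Y$, we see that $Y$ is split for $(f/Z,g/Z)$. By Lemma~\ref{split}(ii), $Y=\emptyset$. Hence $(h/Z)(X)\ge|X|$ for all $X\subseteq N-Z$. Now Lemma~\ref{union} gives $\mu(f/Z,g/Z)\ge|N-Z|$, and (i) follows from Lemma~\ref{split}(i).

For (ii), choose a non-empty subset $Y$ of $N$ that minimizes $h(Y)-|Y|$, and let $m$ be the minimum. If $m\ge c-2$, then Lemma~\ref{key}, with $c-2$ in place of $m$, gives $\mu(f,g)\ge|N|+c-2$, a contradiction. Thus $m\le c-3$, and so $|Y|\ge2$. Lemma~\ref{key} now applies to $f|Y$, $g|Y$, and $m$, and gives $\mu(f|Y,g|Y)\ge|Y|+m=h(Y)$. Hence $Y$ is split, so $Y\subseteq Z$.
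\end{proof}

\section{The Behaviour of $(k,c)$-Flexipaths}
\label{beh}

Let $\QQ$ be a $k$-flexipath with profile $(f,g)$, so that $\mu(f,g)\le t$. Absorbing the steps indexed by $\ol I$ leaves a flexipath with profile $(f|I,g|I)$. This is tame if and only if $h(I)\le t$.

Let $Z$ be the largest split set of $(f,g)$. We call the steps indexed by $\ol Z$ {\em exceptional}. They depend only on the clonal core of $\QQ$.

\begin{theorem}
\label{exceptional}
Let $\QQ$ be a $k$-flexipath with $n$ internal steps, of which $s$ are exceptional.
\begin{itemize}
\item[(i)] $\lm(Q_Z)+s\le k-1$.
\item[(ii)] $\QQ$ can be made tame by absorbing at most $\lceil s/2\rceil$ exceptional steps, and $\lceil s/2\rceil\le\lfloor k/2\rfloor$.
\item[(iii)] If $\QQ$ is a $(k,c)$-flexipath and $n\ge\max\{2,k-c+2\}$, then $s\le k-c-2$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem~\ref{largest}(i) and Lemma~\ref{dictionary}(iii). It implies that $\lceil s/2\rceil\le\lfloor k/2\rfloor$. Partition $\ol Z$ into sets $S_1$ and $S_2$, each of size at most $\lceil s/2\rceil$. By Lemma~\ref{split}(i),
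$$f(Z\cup S_1)+g(Z\cup S_2)\le t\quad\text{and}\quad f(Z\cup S_2)+g(Z\cup S_1)\le t.$$
Adding these, we see that $h(Z\cup S_1)\le t$ or $h(Z\cup S_2)\le t$. This proves (ii).

In (iii), we have $\mu(f,g)\le k-1\le n+c-3$. By Theorem~\ref{largest}(ii), $|Z|\ge2$. Hence $h(Z)\ge c+1$, and (i) gives $s\le k-c-2$.
\end{proof}

The next result deals with the extreme values of $c$. For $k=4$, parts (i) and (ii) are Lemmas~4.6 and 4.5 of \cite{bosw}.

\begin{corollary}
\label{degenerate}
Let $\QQ$ be a $(k,c)$-flexipath with $n$ internal steps.
\begin{itemize}
\item[(i)] If $c\ge k$, then $n\le1$.
\item[(ii)] If $c=k-1$, then $n\le2$.
\item[(iii)] If $c=1$, then $\QQ$ is tame.
\end{itemize}
\end{corollary}

\begin{proof}
If (i) or (ii) fails, then Theorem~\ref{exceptional}(iii) gives $s<0$. For (iii), let $I=\{i:g(i)=0\}$. Then $f(i)=0$ for all $i$ in $\ol I$, so $h([n])=f(I)+g(\ol I)\le t$.
\end{proof}

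\begin{proof}[Proof of Theorem~\ref{exact}]
First suppose that $n\ge k-c+2$, and let $s=k-c-2$. By Theorem~\ref{exceptional}(ii) and (iii), $\tau(k,c,n)\le\lceil s/2\rceil=\lfloor(k-c-1)/2\rfloor$. For the lower bound, choose an $s$-element subset $S$ of $[n]$, noting that $n-s\ge4$. Define polymatroids by
\begin{align*}
f(I)&=(c-2)\min\{|I|,1\}+\min\{|I-S|,2\}+|I\cap S|,\\
g(I)&=\min\{|I-S|,1\}+|I\cap S|.
\end{align*}
Then $f(I)+g(\ol I)\le(c-2)+3+s=t$ for all $I$. Also $h(i)=c$ and $h(\{i,j\})>c$ for all distinct $i$ and $j$. By Theorem~\ref{classify}, $(f,g)$ is the profile of a $(k,c)$-flexipath. Now $h([n])=t+s$, and removing one element from a set with at least two elements lowers $h$ by at most two. So this flexipath cannot be made tame by absorbing fewer than $s/2$ steps.

Now suppose that $n\le k-c+1$, and let
$$z=1+\max\{\lfloor n/2\rfloor,\lfloor t/c\rfloor\}.$$
We must show that $\tau(k,c,n)=\max\{0,n-z+1\}$. In any $(k,c)$-flexipath, (\ref{adm}) gives $h(I)+h(\ol I)\le2t$ for all $I$, so some set $I$ with $|I|\ge\lfloor n/2\rfloor$ has $h(I)\le t$. Also $h(I)\le c|I|\le t$ whenever $|I|\le\lfloor t/c\rfloor$. This proves the upper bound.

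For the lower bound, we may assume that $z\le n$. Note that $z\ge2$ and $2z>n$. Let $T=\max\{t+1,c+2z-2\}$. Since $cz>t$ and $c\ge2$, we have $c+2z-2\le T\le cz$. Hence there are integers
$$c-1=a_1\ge a_2\ge\dots\ge a_z\ge1$$
with sum $T-z$. Define
$$g(I)=\min\{|I|,z\}\quad\text{and}\quad f(I)=\sum_{j=1}^{g(I)}a_j.$$
Both are increasing concave functions of $|I|$, so they are polymatroids. Consider the $2z$ positive integers consisting of $a_1,\dots,a_z$ and $z$ ones. Their sum is $T$, and $f(I)+g(\ol I)$ is the sum of at most $n$ of them. Therefore
$$f(I)+g(\ol I)\le T-(2z-n)\le\max\{t,\ c+n-2\}=t.$$
Moreover, $h(i)=c$ and $h(\{i,j\})\ge c+2$ for all distinct $i$ and $j$. By Theorem~\ref{classify}, $(f,g)$ is the profile of a $(k,c)$-flexipath. As $h(I)=T>t$ whenever $|I|\ge z$, at least $n-z+1$ of its steps must be absorbed to make it tame.
\end{proof}

\section{Types of $(k,k-2)$-Flexipaths}
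\label{types}

We now prove Theorem~\ref{list} and compare it with the results of \cite{bosw}.

\begin{proof}[Proof of Theorem~\ref{list}]
By Theorem~\ref{exceptional}, $\QQ$ has no exceptional steps and $h([n])\le t$. If $|I|\ge2$, then $h(I)\ge k-1=t$. Hence $h([n])=t$ and, for all such $I$, we have $f(I)=f([n])$ and $g(I)=g([n])$. By (\ref{LR}), $f([n])=p$ and $g([n])=q$. As $h(i)=p+q-1$, each pair $(f(i),g(i))$ is $(p-1,q)$ or $(p,q-1)$. This defines $A$ and $B$.

A function $f$ of the stated form is a polymatroid if and only if $f(i)\ge0$ and $f(i)+f(j)\ge p$ for all distinct $i$ and $j$. This holds if and only if $p\ge\min\{|A|,2\}$. The same argument applies to $g$. Since $p+q=t$ implies (\ref{adm}), the converse follows from Theorem~\ref{classify}.
\end{proof}

The four main types of $(4,2)$-flexipath in \cite{bosw} are defined by the following values of the pair $(\sqcap,\sqcap^*)$, for all distinct $i$ and $j$.
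\begin{center}
\begin{tabular}{lccc}
 & $L,R$ & $L,Q_i$ and $R,Q_i$ & $Q_i,Q_j$\\ \hline
squashed & $(3,0)$ & $(2,0)$ & $(1,0)$\\
paddle-reminiscent & $(2,1)$ & $(1,1)$ & $(0,1)$\\
spike-reminiscent & $(1,2)$ & $(1,1)$ & $(1,0)$\\
stretched & $(0,3)$ & $(0,2)$ & $(0,1)$
\end{tabular}
\end{center}
A step $Q_i$ is {\em specially placed} if $\sqcap(L,R)=\sqcap(L,Q_i)=\sqcap(R,Q_i)=2$ in $M$ or in $M^*$.

\begin{corollary}
\label{four}
A $(4,2)$-flexipath with at least four internal steps has at most one specially placed step. After that step, if it exists, is absorbed, the flexipath is squashed, paddle-reminiscent, spike-reminiscent, or stretched.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{list}. By duality, we may assume that $p>q$. If $(p,q)=(3,0)$, then $B=\emptyset$. By Lemma~\ref{dictionary}, the flexipath is squashed and has no specially placed step. If $(p,q)=(2,1)$, then $|B|\le1$, and $Q_i$ is specially placed if and only if $i\in B$. The restrictions of $f$ and $g$ to $A$ are the rank functions of $U_{2,|A|}$ and $U_{1,|A|}$. By Lemma~\ref{dictionary}, this is the profile of a paddle-reminiscent flexipath.
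\end{proof}

The corollary fails for three steps, and Theorem~\ref{classify} explains why. Suppose that $k=4$ and $n=3$, and that $f(i)=g(i)=1$ for all $i$. Then $f$ and $g$ are the rank functions of loopless matroids on $[3]$, and (\ref{adm}) is automatic since $|I|+|\ol I|=3$. Such a pair gives a $(4,2)$-flexipath precisely when the two matroids have no common parallel pair. Let $P$ and $P'$ be distinct matroids on $[3]$ isomorphic to $U_{1,2}\oplus U_{1,1}$. Apart from the tame pair $(U_{1,3},U_{2,3})$, the possibilities up to duality and relabelling are listed below. Their names, which can be read off using Lemma~\ref{dictionary}, are those of \cite[Section~5]{bosw}. The last column gives the left side of (\ref{repineq}), in which $\sum e_i$ is the number of common coloops.
\begin{center}
\begin{tabular}{llc}
type & $(f,g)$ & $f([3])+g([3])-\sum e_i$\\ \hline
prism-like & $(U_{3,3},U_{3,3})$ & $3$\\
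tightened-prism-like & $(U_{2,3},U_{3,3})$ & $5$\\
doubly-tightened-prism-like & $(U_{2,3},U_{2,3})$ & $4$\\
relaxed-spike-reminiscent & $(U_{1,3},U_{3,3})$ & $4$\\
V\'amos-inspired & $(P,U_{3,3})$ & $4$\\
nasty & $(P,U_{2,3})$ or $(P,P')$ & $4$
\end{tabular}
\end{center}

\section{Representable Flexipaths}
\label{repsec}

The purpose of this section is to prove Theorem~\ref{rep}. In addition to guts and coguts flexipaths, we need one more building block. Take a triangle $\{x,y,z\}$ and add an element $x'$ parallel to $x$. The resulting matroid is connected and graphic. Let $L=\{x\}$, $Q_i=\{x',y\}$, and $R=\{z\}$, and let all other internal steps be empty. This is a $2$-flexipath, which we call an {\em $i$-link}. Its profile is given by $f(I)=g(I)=|I\cap\{i\}|$.

\begin{lemma}
\label{peel}
Let $f$ be an $\FF$-representable polymatroid on $[n]$. If $e_1,\dots,e_n$ are integers with $0\le e_i\le f([n])-f([n]-\{i\})$, then $I\mapsto f(I)-e(I)$ is an $\FF$-representable polymatroid.
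\end{lemma}

\begin{proof}
Let $U_1,\dots,U_n$ represent $f$. The subspace $U_i\cap\sum_{j\ne i}U_j$ has codimension $f([n])-f([n]-\{i\})$ in $U_i$. So we can write $U_i=U_i'\oplus W_i$, where $U_i'$ contains this subspace and $\dim W_i=e_i$. Suppose that $\sum_i(u_i+w_i)=0$ with $u_i\in U_i'$ and $w_i\in W_i$. Then each $u_i+w_i$ lies in $U_i\cap\sum_{j\ne i}U_j$, so $w_i=0$. Hence $\dim\sum_{i\in I}U_i'=f(I)-e(I)$ for all $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rep}]
Suppose that $f$ and $g$ are $\FF$-representable and that (\ref{repineq}) holds. By Lemma~\ref{peel}, $f_0=f-e$ and $g_0=g-e$ are $\FF$-representable polymatroids. By (\ref{repineq}), we can write $t=t_1+t_2+e([n])$ with $t_1\ge f_0([n])$ and $t_2\ge g_0([n])$.

Represent $f_0$ by subspaces of $\FF^{t_1}$. Form a matroid by taking a basis of the $i$th subspace as $Q_i$, and two copies of a basis of $\FF^{t_1}$ as $L$ and $R$. Every set that contains $L$ and avoids $R$ has connectivity $t_1$, so this is a $(t_1+1)$-flexipath. Its profile is $(f_0,0)$. Doing the same for $g_0$ and dualizing gives a $(t_2+1)$-flexipath with profile $(0,g_0)$. Take the direct sum of these two flexipaths and, for each $i$, of $e_i$ copies of the $i$-link. This is a $k$-flexipath with profile $(f,g)$ in an $\FF$-representable matroid.

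Conversely, let $(f,g)$ be the profile of a $k$-flexipath in a matroid $M$ that is represented in a vector space $V$ over $\FF$. Write $\spn X$ for the span of a subset $X$ of $E(M)$. By Lemma~\ref{modular}, the images of $\spn{Q_1},\dots,\spn{Q_n}$ in $V/\spn L$ are independent subspaces, and so are their images in $V/\spn R$. In other words,
\begin{equation}
\label{indep}
\begin{gathered}
\text{if $W\in\{\spn L,\spn R\}$ and $v_1+\dots+v_n\in W$, where $v_i\in\spn{Q_i}$,}\\
\text{then $v_i\in W$ for all $i$.}
\end{gathered}
\end{equation}
Let $U_i=\spn L\cap\spn{Q_i}$. By (\ref{indep}), $\spn L\cap\spn{Q_I}=\sum_{i\in I}U_i$. So $U_1,\dots,U_n$ represent $f$. As $M^*$ is $\FF$-representable, so is $g$.

Let $G=\spn L\cap\spn R$, and let $\varepsilon_i=\dim((U_i+G)/G)$. By (\ref{LR}), $\dim G=t-g([n])$, and so
\begin{equation}
\label{almost}
f([n])\le\dim\Big(G+\sum_{i=1}^nU_i\Big)\le t-g([n])+\sum_{i=1}^n\varepsilon_i.
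\end{equation}
It remains to show that $\varepsilon_i\le e_i$. By (\ref{indep}) with $W=\spn R$, the images of $U_1,\dots,U_n$ in $V/G$ are independent. Thus adding $U_i$ to $G+\sum_{j\ne i}U_j$ raises the dimension by $\varepsilon_i$. Adding it to $\sum_{j\ne i}U_j$ raises the dimension by at least as much, so $\varepsilon_i\le f([n])-f([n]-\{i\})$. Also, $U_i+G$ lies in $\spn L\cap\spn{R\cup Q_i}$, which has dimension $t-g([n]-\{i\})$ by Lemma~\ref{dictionary}(iv). Hence $\varepsilon_i\le g([n])-g([n]-\{i\})$. Therefore $\varepsilon_i\le e_i$, and (\ref{almost}) gives (\ref{repineq}).
\end{proof}

The proof of Theorem~\ref{rep}, together with Theorem~\ref{classify}, gives a counterpart of Corollary~\ref{tame} in which no steps need to be absorbed.

\begin{corollary}
Every flexipath in an $\FF$-representable matroid has the same clonal core as a direct sum of a guts flexipath, a coguts flexipath, and a collection of links, each in an $\FF$-representable matroid.
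\end{corollary}

Finally, we apply Theorem~\ref{rep} to the second table in Section~\ref{types}.

\begin{corollary}
Prism-like flexipaths occur in matroids representable over every field. A matroid having a tightened-prism-like, doubly-tightened-prism-like, relaxed-spike-reminiscent, V\'amos-inspired, or nasty flexipath is not representable over any field.
\end{corollary}

\end{document}
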